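\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ds}{\overline{d}_s}
\newcommand{\per}{\operatorname{per}}
\newcommand{\pf}{\noindent{\em Proof:} }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Spectral triples and linear complexity]
{Spectral triples, repulsiveness and linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kellendonk and Savinien attach to a subshift and a sequence of weights an
ultra metric $d$ and a spectral metric $\ds$. For subshifts with exactly one
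right special word per length, and under two growth conditions on the
weights, they proved that these metrics are Lipschitz equivalent if and only
if the subshift is repulsive. We determine the exact range of this theorem.
It holds for all minimal aperiodic subshifts of linear complexity, it fails
under every weaker monotone bound on the complexity, and we find the
necessary and sufficient conditions on the weights. For linear complexity we
also give a criterion for Lipschitz equivalence which is valid for arbitrary
weights, and we compute the H\"older regularity of $\ds$. For tilings of
$\R^\nu$ of complexity $O(r^\nu)$ we show that repulsiveness implies
Lipschitz equivalence, and that the converse fails for every $\nu\geq2$.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

A spectral triple for the continuous functions on a compact space produces a
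distance on that space, by a formula of Connes \cite{Co94}. Building on work
of Pearson and Bellissard \cite{PB09}, Kellendonk and Savinien \cite{KS12}
used this distance to test aperiodic order. They start from a one-sided
subshift $\Xi$ and a \emph{weight}, that is, a strictly decreasing null
sequence $(\delta_n)_n$. Two sequences whose longest common prefix has length
$n$ are at distance $d=\delta_n$. The tree of words of $\Xi$ carries a family
of spectral triples, and the supremum of their Connes distances is a second
metric $\ds\geq d$. The main theorem of \cite{KS12} assumes that $\Xi$ is
repetitive, that it has exactly one right special word per length, and that
\begin{equation}\tag{KS}\label{KS}
\delta_{nm}\leq\overline c\,\delta_n\delta_m ,\qquad
\delta_{2n}\geq\underline c\,\delta_n
\end{equation}
for some $\overline c,\underline c>0$. It says that $\ds$ and $d$ are then
Lipschitz equivalent if and only if $\Xi$ is repulsive, which means that it
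does not contain arbitrarily high powers of words.

The hypothesis on right special words is severe: on two letters it leaves
only the Sturmian subshifts. Kellendonk, Lenz and Savinien \cite{KLS13}
characterized repulsiveness for all repetitive aperiodic subshifts, with
weights as in \eqref{KS}, and Savinien \cite{Sa15} did the same for tilings.
To do so they changed the construction. They replaced the tree of words by a
tree of privileged words or patches, which alters both the spectral triples
and the ultra metric. For the original triples, Gr\"oger, Kesseb\"ohmer,
Mosbach, Samuel and Steffens \cite{GKMSS} studied the H\"older regularity of
$\ds$ on Sturmian subshifts and asked for an extension to other classes. The
question we answer here is how far the theorem of \cite{KS12} extends when
its construction is left unchanged.

The mechanism is easy to describe. The metric $\ds$ is large where a sequence
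has many right special prefixes of comparable length. A long word of period
$q$ produces such prefixes, one in every $q$ letters. Conversely, if there
are at most $K$ right special words of each length, then among any $K+1$
right special prefixes two must end in the same way, and this overlap
produces a periodic word. So everything is governed by the function
\[
\per(n)=\text{the smallest period of a word of length $n$ in $\Xi$}.
\]
As soon as the number of right special words is unbounded, however slowly it
grows, there is room for many branchings which have nothing to do with
periods.

\subsection*{Summary of results}
We write $P(n)$ for the number of words of length $n$. By a theorem of
Cassaigne \cite{Ca96}, a repetitive subshift has a bounded number of right
special words per length exactly when it has linear complexity, $P(n)=O(n)$.
This class contains the Arnoux--Rauzy subshifts, the primitive substitution
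subshifts and the natural codings of minimal interval exchanges. Our first
result puts no condition on the weight.

\medskip
\noindent{\bf Theorem \ref{thm-crit}} {\it Consider an aperiodic one-sided
subshift with a bounded number of right special words per length, and any
weight. Then $\ds$ is Lipschitz equivalent to $d$ if and only if
$\sum_{n\geq m}\delta_n/\per(n)=O(\delta_m)$.}
\medskip

To decide when this condition is equivalent to repulsiveness we need two
properties of a weight.
\begin{itemize}
\item[(W1)] There is an integer $\lambda\geq2$ such that
$\delta_{\lambda n}\leq\delta_n/2$ for all $n\geq1$.
\item[(W2)] There is $c>0$ such that, for every $L\geq1$, at least $cL$ of
the numbers $\delta_0,\dots,\delta_{L-1}$ lie within a factor $2$ of each
other.
\end{itemize}
Together they are strictly weaker than \eqref{KS}. The main theorem is as
follows.

\medskip
\noindent{\bf Theorem \ref{thm-main}} {\it Let $(\delta_n)_n$ be a weight and
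$f$ a non decreasing function with $f(n)\geq n$. The following are
equivalent:
\begin{enumerate}
\item For every repetitive aperiodic one-sided subshift with $P(n)=O(f(n))$,
the metrics $\ds$ and $d$ are Lipschitz equivalent if and only if the
subshift is repulsive.
\item $f(n)=O(n)$, and the weight satisfies {\rm(W1)} and {\rm(W2)}.
\end{enumerate}}
\medskip

Thus the theorem of \cite{KS12} holds for all repetitive aperiodic subshifts
of linear complexity, and neither the complexity bound nor the conditions on
the weight can be relaxed. In particular the change of construction in
\cite{KLS13} is unnecessary for linear complexity and unavoidable beyond it.
The theorem of \cite{KLS13} itself also holds precisely for the weights
satisfying (W1) and (W2), see Proposition~\ref{prop-KLS}. For subshifts of
arbitrary complexity, Lipschitz equivalence of $\ds$ and $d$ amounts to the
doubling property of $(\Xi,d)$, see Corollary~\ref{cor-doubling}.

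The same estimates give the H\"older regularity for all of linear complexity.

\medskip
\noindent{\bf Theorem \ref{thm-holder}} (A particular case) {\it Consider a
repetitive aperiodic one-sided subshift of linear complexity, a weight
satisfying \eqref{KS}, and $0<\gamma\leq1$. Then $\ds=O(d^\gamma)$ if and
only if $n\,\delta_n^{1-\gamma}=O(\per(n))$.}
\medskip

Finally we ask whether the main theorem has an analogue for tilings of
$\R^\nu$, with $O(r^\nu)$ in place of linear complexity. Exactly one half of
it does. That half needs no patch frequencies, in contrast with the
sufficient condition given in \cite{KS12}.

\medskip
\noindent{\bf Theorem \ref{thm-tilings}} {\it Consider repetitive aperiodic
tilings of $\R^\nu$ with finite local complexity and $P(r)=O(r^\nu)$, and a
weight function with $\delta(\lambda r)\leq\delta(r)/2$ for some $\lambda>1$
and all large $r$. If such a tiling is repulsive, then $\ds$ is Lipschitz
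equivalent to $d$. The converse is false for every $\nu\geq2$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notions from aperiodic order}

\subsection{Subshifts and complexity}
Let $\A$ be a finite alphabet and $\N=\{0,1,\dots\}$. A \emph{one-sided
subshift} is a non-empty closed set $\Xi\subset\A^\N$ which the shift
$\sigma$ maps into itself. It is \emph{aperiodic} if it contains no periodic
sequence, and \emph{repetitive} (or minimal) if each of its words occurs in
all its sufficiently long words. We write $\xi[i,j)=\xi_i\cdots\xi_{j-1}$.

A word $w$ is \emph{right special} if $wa$ and $wb$ are words of $\Xi$ for
two letters $a\neq b$. Suffixes of right special words are right special. An
aperiodic subshift has right special words of every length, since otherwise
its sequences would be eventually periodic. If it has at most $K$ of each
length, then
\begin{equation}\label{eq-P}
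n+1\leq P(n)\leq K|\A|\,n\qquad(n\geq1).
\end{equation}
The converse is Cassaigne's theorem.

\begin{thm}[\cite{Ca96}]\label{thm-Ca}
If the complexity of an infinite word satisfies $P(n)=O(n)$, then
$P(n+1)-P(n)$ is bounded. In particular, a repetitive subshift of linear
complexity has a bounded number of right special words per length.
\end{thm}

\subsection{Periods and repulsiveness}
A word $w$ has \emph{period} $q\geq1$ if $w_i=w_{i+q}$ whenever both letters
are defined. For $q\leq|w|$ this says that its prefix and its suffix of
length $|w|-q$ agree. By the theorem of Fine and Wilf \cite{FW65}, a word of
length at least $q+q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$.

\begin{defn}
We let $\per(n)$ be the least $q\geq1$ such that some word of length $n$ of
$\Xi$ has period $q$. For a finite interval $I\subset\N$ we put
\[
S(I)=\sum_{n\in I}\frac1{\per(n)} .
\]
\end{defn}

The function $\per$ is non decreasing, and $\per(n)\leq n$ for $n\geq1$. In
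\cite{KS12} a subshift is called \emph{repulsive} if $(|W|-|w|)/|w|$ is
bounded away from $0$ when $w$ is a non-empty proper prefix and suffix of a
word $W$. This is the same as
\[
\inf_{n\geq1}\frac{\per(n)}n>0 .
\]

We recall two facts about the Sturmian subshift of slope
$\theta=[0;a_1,a_2,\dots]$. It is repetitive and has $P(n)=n+1$. Let
$q_0=1,q_1,q_2,\dots$ be the denominators of the convergents of $\theta$.
First, the subshift is repulsive if and only if $(a_k)_k$ is bounded
\cite{Mi89}. Second, if $q_j\leq q<q_{j+1}$, then every word of length
$q_{j+1}+q_j+q-1$ contains all words of length $q$ \cite{MH40}. A word of
period $q$ contains at most $q<P(q)$ words of length $q$, so the second fact
gives
\begin{equation}\label{eq-sturm}
\per(n)\geq q_k\quad\text{for } n\geq3q_k .
\end{equation}

\subsection{Weights}
We normalize weights by $\delta_0=1$. The \emph{plateaus} of a weight are the
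finite, possibly empty, intervals
\[
I_k=\{n\in\N:2^{-k-1}<\delta_n\leq2^{-k}\}=[m_k,m_{k+1}),\qquad k\in\N,
\]
where $m_k=\min\{n:\delta_n\leq2^{-k}\}$. Note that $m_k\geq1$ for $k\geq1$.
We put $H(L)=\max_k\#\big(I_k\cap[0,L)\big)$.

\begin{lemma}\label{lem-weights}
Condition {\rm(W1)} holds if and only if $\sup_{k\geq1}m_{k+1}/m_k<\infty$.
Condition {\rm(W2)} holds if and only if $\inf_{L\geq1}H(L)/L>0$. Both follow
from \eqref{KS}.
\end{lemma}
\pf Under (W1) we have $\delta_{\lambda m_k}\leq2^{-k-1}$, so
$m_{k+1}\leq\lambda m_k$ for $k\geq1$. Conversely, suppose that these
inequalities hold and enlarge $\lambda$ so that $\lambda\geq m_1$. If
$1\leq n\in I_k$, then $\lambda^2n\geq m_{k+2}$ and so
$\delta_{\lambda^2n}\leq2^{-k-2}<\delta_n/2$.

The second statement holds because indices whose weights lie within a factor
$2$ of each other belong to at most two plateaus.

Assume \eqref{KS}. Then (W1) holds for any $\lambda$ with
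$\overline c\,\delta_\lambda\leq1/2$. Also $[L/2,L)$ meets a bounded number
of plateaus, which gives (W2). \qed

\medskip
Weights satisfying (W1) and (W2) may decay arbitrarily fast. For instance,
take $\delta_n=\epsilon_j(1+1/n)$ for $2^j\leq n<2^{j+1}$, with any positive
numbers such that $\epsilon_0\leq1/4$ and $\epsilon_{j+1}\leq\epsilon_j/4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral triples for trees}\label{sec-trees}

\subsection{The construction}
We recall the triples of \cite{KS12}. Consider a rooted tree in which every
vertex has a finite, non-zero number of children. Let $X$ be its compact
space of infinite rooted paths, and write $\xi|_n$ for the vertex of level
$n$ on $\xi\in X$. For $\xi\neq\eta$, let $|\xi\vee\eta|$ be the level of
their last common vertex and put $d(\xi,\eta)=\delta_{|\xi\vee\eta|}$. For a
subshift we use the tree of words, so that $X=\Xi$ and $\xi|_n=\xi[0,n)$.

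A \emph{horizontal edge} is an ordered pair $(u,u')$ of distinct children of
one vertex. If that vertex has level $n$, the edge has length
$l(u,u')=\delta_n$. A \emph{choice function} $\tau$ selects a child of every
vertex, and $\tau(v)\in X$ is the path which goes through $v$ and follows the
selections from there on. On the $\ell^2$-space of the horizontal edges one
sets
\[
\pi_\tau(f)\psi(u,u')=f(\tau(u))\,\psi(u,u'),\qquad
D\psi(u,u')=l(u,u')^{-1}\psi(u',u).
\]
Call $f\in C(X)$ \emph{admissible} for $\tau$ if $\|[D,\pi_\tau(f)]\|\leq1$,
that is, if $|f(\tau(u))-f(\tau(u'))|\leq l(u,u')$ for all horizontal edges.
The Connes distance $d_s^\tau(\xi,\eta)$ is the supremum of
$|f(\xi)-f(\eta)|$ over admissible $f$, and $\ds=\sup_\tau d_s^\tau$. The
value $+\infty$ is allowed.

\subsection{Spectral distance}
Put $b_n(\xi)=1$ if $\xi|_n$ has at least two children, and $b_n(\xi)=0$
otherwise. In the first case we say that $\xi$ \emph{branches at level} $n$.
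For a subshift this means that $\xi[0,n)$ is right special. The next formula
is essentially in \cite{KS12}, where it is derived under a continuity
assumption. We need it without that assumption.

\begin{lemma}\label{lem-formula}
If $\xi\neq\eta$ and $m=|\xi\vee\eta|$, then
\[
\ds(\xi,\eta)=\delta_m+\sum_{n>m}\big(b_n(\xi)+b_n(\eta)\big)\delta_n .
\]
\end{lemma}
\pf Let $f$ be admissible for $\tau$. Since $\tau(\xi|_n)=\tau(u)$ for a
child $u$ of $\xi|_n$, we have
$|f(\tau(\xi|_n))-f(\tau(\xi|_{n+1}))|\leq b_n(\xi)\delta_n$, and similarly
for $\eta$. Moreover $\tau(\xi|_n)\to\xi$, $\tau(\eta|_n)\to\eta$, and
$(\xi|_{m+1},\eta|_{m+1})$ is a horizontal edge. Summing gives the inequality
$\leq$.

For the other inequality, let $\tau$ select a child off $\xi$ at every
branching vertex of $\xi$ of level $>m$, and likewise for $\eta$. Let
$\chi_v$ be the indicator function of the paths through $v$. For $M>m$ put
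\[
f=\delta_m\chi_{\xi|_{m+1}}+\sum_{m<n\leq M}\delta_n
\big(b_n(\xi)\chi_{\xi|_{n+1}}-b_n(\eta)\chi_{\eta|_{n+1}}\big).
\]
Consider a horizontal edge $(u,u')$ whose parent $w$ has level $j$. If $n>m$
and $b_n(\xi)=1$, then $\tau(u)$ passes through $\xi|_{n+1}$ only if $u$ is
this vertex or one of its descendants. So $\chi_{\xi|_{n+1}}$ has the same
value at $\tau(u)$ and $\tau(u')$ unless $w=\xi|_n$. The same holds for
$\eta$. The first term of $f$ has the same value at both points unless
$j\leq m$. Hence at most one term distinguishes them, and by at most
$\delta_j$. So $f$ is admissible, and $f(\xi)-f(\eta)$ is the claimed sum
truncated at $M$. \qed

\medskip
In particular $d\leq\ds$, so Lipschitz equivalence means $\ds=O(d)$. For a
finite interval $I\subset\N$ we put
\[
N(I)=\max_{\xi\in X}\ \sum_{n\in I}b_n(\xi).
\]
Lemma~\ref{lem-formula} gives
\begin{equation}\label{eq-upper}
\ds(\xi,\eta)\leq2\sum_{j\geq k}2^{-j}N(I_j)
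\qquad\text{if }|\xi\vee\eta|\in I_k .
\end{equation}

\begin{cor}\label{cor-N}
The metrics $\ds$ and $d$ are Lipschitz equivalent if and only if
$\sup_kN(I_k)<\infty$.
\end{cor}
\pf If $N(I_k)\leq C$ for all $k$, then \eqref{eq-upper} gives $\ds\leq8Cd$.
Conversely, suppose that $\xi$ branches at $t$ levels of $I_k$, and let
$\eta$ leave $\xi$ at the first of them. Then
$\ds(\xi,\eta)\geq t\,2^{-k-1}\geq\frac t2\,d(\xi,\eta)$. \qed

\medskip
A metric space is \emph{doubling} if every ball is covered by a bounded
number of balls of half the radius. The following consequence is close to the
description of doubling ultra metric spaces given by Bellissard and Julien
\cite{BJ12}.

\begin{cor}\label{cor-doubling}
For any one-sided subshift and any weight, $\ds$ is Lipschitz equivalent to
$d$ if and only if $(\Xi,d)$ is doubling. Under \eqref{KS} this means that
the words of length $n$ have a uniformly bounded number of right extensions
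of length $2n$.
\end{cor}
\pf The largest number of right extensions of length $M$ of a word of length
$m$ lies between $N([m,M))+1$ and $|\A|^{N([m,M))}$. The closed balls of
radius $2^{-k}$ are the cylinders of the words of length $m_k$. So the first
statement follows from Corollary~\ref{cor-N}. Under \eqref{KS}, each $I_k$
with $k\geq1$ is covered by a bounded number of intervals $[n,2n)$, and
conversely. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The spectral distance and aperiodic order}

Throughout this section $\Xi$ is an aperiodic one-sided subshift.

\subsection{Branching and periods}
We compare $N(I)$ with $S(I)$. The first two lemmas develop the overlap
arguments which \cite{KS12} uses when there is one right special word per
length.

\begin{lemma}\label{lem-upper}
If there are at most $K$ right special words per length, then
$N(I)\leq K(S(I)+1)$ for every finite interval $I$.
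\end{lemma}
\pf Suppose that $\xi$ branches at levels $n_0<\dots<n_K$. The $K+1$ words
$\xi[n_i-n_0,n_i)$ are right special and have length $n_0$. So two of them
agree, say for $i<j$. Put $q=n_j-n_i$. Then $\xi[n_i-n_0,n_j)$ has length
$n_0+q$ and period $q$. Hence $\per(n)\leq q$ for $n\leq n_0+q$. As
$n_0+q\leq n_K$, we get $S((n_0,n_K])\geq1$.

If $\xi$ branches at $t\geq1$ levels of $I$, then $I$ contains
$\lfloor(t-1)/K\rfloor$ disjoint intervals of this kind. Therefore
$t\leq K(S(I)+1)$. \qed

\begin{lemma}\label{lem-periodic}
Let $L\geq1$ and $q=\per(L)$. There are $\zeta\in\Xi$ and $L'\geq L$ such
that $\zeta[0,L')$ has period $q$, and $\zeta$ branches at every level
$n\leq L'-q$ with $n\equiv L'\pmod q$. Consequently, for every interval
$J\subset[0,L]$,
\begin{equation}\label{eq-lower}
N(J)\geq\frac{\#J}{\per(L)}-2 .
\end{equation}
\end{lemma}
\pf Let $\zeta$ begin with a word of length $L$ and period $q$. Since $\zeta$
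is not periodic, it has a longest prefix of period $q$. Call its length $L'$,
so that $\zeta_{L'}\neq\zeta_{L'-q}$. Let $n=L'-jq\geq0$ with $j\geq1$. The
word $\zeta[0,n)=\zeta[jq,L')$ is followed by $\zeta_n=\zeta_{L'-q}$ at the
first of these two occurrences, and by $\zeta_{L'}$ at the second. So it is
right special. Finally, $J\cap[0,L-q]$ is an interval with at least $\#J-q$
elements, so it contains at least $\#J/q-2$ such levels. \qed

\begin{lemma}\label{lem-lower}
Suppose that there are at most $K$ right special words per length, and let
$I=[m,M)$ with $1\leq m<M$. Then
\[
\frac Mm\leq K|\A|^{N(I)+1}\qquad\text{and}\qquad
S(I)\leq K\big(N(I)+2\big)+\frac{4M}m .
\]
\end{lemma}
\pf A word of length $m$ has at most $|\A|^{N(I)}$ right extensions of length
$M$. So $P(M)\leq|\A|^{N(I)}P(m)$, and the first inequality follows from
\eqref{eq-P}.

For the second, we group the terms of $S(I)$ according to the value $q$ of
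$\per(n)$. The values $q>m/4$ contribute at most $4M/m$ altogether. Let
$q\leq m/4$ be a value, and let $L$ be the largest element of $I$ with
$\per(L)=q$. By \eqref{eq-lower} with $J=[m,L]$, this value contributes at
most $N(I)+2$.

It remains to show that there are at most $K$ such values. Put
$h=\lceil m/2\rceil$. Since $1\leq q\leq m/4$, we have $2q\leq h\leq m-q$.
Take $\zeta$ and $L'$ from Lemma~\ref{lem-periodic}, and let $w_q$ be the
suffix of length $h$ of $\zeta[0,L'-q)$. It is right special and has period
$q$. Suppose that it also had a period $q'<q$. By Fine and Wilf it would have
a period which is a proper divisor of $q$. As $w_q$ contains a full period of
$\zeta[0,L')$, so would that word, contradicting $\per(L)=q$. Thus $q$ is the
least period of $w_q$, and distinct values of $q$ give distinct right special
words of length $h$. \qed

\subsection{Subshifts of linear complexity}

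\begin{thm}\label{thm-crit}
Consider an aperiodic one-sided subshift with a bounded number of right
special words per length, and any weight. Then $\ds$ is Lipschitz equivalent
to $d$ if and only if there is $C>0$ such that
\begin{equation}\label{eq-crit}
\sum_{n\geq m}\frac{\delta_n}{\per(n)}\leq C\delta_m
\qquad\text{for all }m\in\N.
\end{equation}
\end{thm}
\pf Taking $m=m_k$ in \eqref{eq-crit} gives $S(I_k)\leq2C$. Conversely, if
$S(I_k)\leq C'$ for all $k$, then for $m\in I_k$ the sum is at most
$C'\sum_{j\geq k}2^{-j}\leq4C'\delta_m$. So \eqref{eq-crit} says that
$S(I_k)$ is bounded. By Lemmas~\ref{lem-upper} and~\ref{lem-lower}, this
happens if and only if $N(I_k)$ is bounded. We conclude by
Corollary~\ref{cor-N}. \qed

\medskip
Each of the conditions (W1) and (W2) yields one implication between
repulsiveness and Lipschitz equivalence.

\begin{prop}\label{prop-W1}
Assume {\rm(W1)}. If $\Xi$ is repulsive and has a bounded number of right
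special words per length, then $\ds$ is Lipschitz equivalent to $d$.
\end{prop}
\pf We have $\per(n)\geq cn$ for some $c>0$. For $k\geq1$ this gives
$S(I_k)\leq m_{k+1}/(c\,m_k)\leq\lambda/c$. Apply Lemma~\ref{lem-upper} and
Corollary~\ref{cor-N}. \qed

\begin{prop}\label{prop-W2}
Assume {\rm(W2)}. If $\ds$ is Lipschitz equivalent to $d$, then $\Xi$ is
repulsive. No bound on the complexity is needed.
\end{prop}
\pf Let $N(I_k)\leq C$ for all $k$ and $H(L)\geq cL$ for all $L$. Apply
\eqref{eq-lower} to an interval $J=I_k\cap[0,L)$ with at least $cL$ elements.
This gives $\per(L)\geq cL/(C+2)$. \qed

\medskip
Next we show that both conditions are forced already by Sturmian subshifts.

\begin{prop}\label{prop-necessary}
If {\rm(W1)} fails, then $\ds$ is not Lipschitz equivalent to $d$ for any
Sturmian subshift. If {\rm(W1)} holds and {\rm(W2)} fails, then there is a
Sturmian subshift which is not repulsive and for which $S(I_k)$ is bounded,
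so that $\ds$ is Lipschitz equivalent to $d$.
\end{prop}
\pf If $N(I_k)$ is bounded, then so is $m_{k+1}/m_k$ by
Lemma~\ref{lem-lower}. This proves the first statement.

Suppose that (W2) fails. For every integer $i\geq2$ there are then
arbitrarily large $L$ with $1\leq H(L)\leq L/(24i)$. Putting
$Q=\lfloor L/(12i)\rfloor$, we find arbitrarily large $Q$ with
$H(12iQ)\leq Q$.

We build a continued fraction in stages $i=2,3,\dots$, starting from
$a_1=1$. At stage $i$, take such a $Q$ larger than the last denominator
constructed. Append partial quotients equal to $1$ until a denominator
$q_k\geq Q$ is reached. Then $q_k<2Q$. Now put $a_{k+1}=i$. We have
$3q_{k+1}\leq3(i+1)q_k\leq12iQ$, and so $H(3q_{k+1})\leq q_k$.

The partial quotients are unbounded, so the subshift is not repulsive. For
every $k$ we have $q_{k+1}\leq2q_k$ or $H(3q_{k+1})\leq q_k$. In both cases a
plateau has at most $3q_k$ elements in $J_k=[3q_k,3q_{k+1})$. By
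\eqref{eq-sturm},
\[
S(I_j\cap J_k)\leq3\qquad\text{for all }j,k .
\]
The $J_k$ cover the integers $\geq3$. Since $q_{k+2}\geq2q_k$, condition (W1)
implies that each plateau meets a bounded number of them. Hence $S(I_j)$ is
bounded, and so is $N(I_j)$ by Lemma~\ref{lem-upper}. \qed

\subsection{Beyond linear complexity}
The following example is a generalized Morse sequence in the sense of Keane
\cite{Ke68}, over the group $(\Z/2)^2$. Its first coordinate prevents powers.
Its second coordinate creates many branchings, at scales where the complexity
bound leaves room for them.

\begin{prop}\label{prop-example}
Let $f$ be non decreasing, with $f(n)\geq n$ and $f(n)/n$ unbounded. There is
a repetitive, aperiodic and repulsive subshift on four letters, with
$P(n)\leq32f(n)$ for $n\geq1$, for which $\ds$ is not Lipschitz equivalent to
$d$ for any weight satisfying {\rm(W2)}.
\end{prop}
\pf Let $t(n)\in\{0,1\}$ be the parity of the binary digit sum of $n$. This
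is the Thue--Morse sequence. It has no factor of period $q$ and length $2q+1$
\cite[Chapter 2]{Lo83}. The integers $e_j=2j+t(j)$ are distinct and satisfy
$t(e_j)=0$. For $i\geq2$ put $R_i=2^i$, and let $g_i:[0,2R_i^2)\to\Z/2$ be
the indicator function of
\[
\{e_jR_i+j:1\leq j<R_i\}.
\]
Note that $g_i$ vanishes on $[0,R_i)$.

Since $f$ is non decreasing, $f(2^a)/2^a$ is unbounded. So we can choose
pairwise disjoint \emph{windows} $[a_i,a_i+2i+1)$, in increasing order, with
\begin{equation}\label{eq-room}
2^{a_i+2i+1}\leq f(2^{a_i}).
\end{equation}
Let $n^{(i)}=\lfloor n/2^{a_i}\rfloor\bmod2^{2i+1}$ be the number formed by
the binary digits of $n$ in the $i$-th window. Define
\[
x(n)=\Big(t(n),\ \sum_{i\geq2}g_i(n^{(i)})\Big)\in(\Z/2)^2 ,
\]
and let $\Xi$ be the closure of the orbit of $x$. The first coordinate shows
that $\per(n)\geq n/2$. So $\Xi$ is aperiodic and repulsive.

Call $a\in\N$ a \emph{cut} unless $a_i<a<a_i+2i+1$ for some $i$. At a cut we
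have $x(u2^a+v)=x(u2^a)+x(v)$ for $0\leq v<2^a$. So $x$ is a concatenation of
the four words $X_a+z$, $z\in(\Z/2)^2$, where $X_a=x[0,2^a)$ and $z$ is added
to every letter. In particular, with $\Lambda_i=2^{a_i}$,
\begin{equation}\label{eq-blocks}
x[h\Lambda_i,(h+1)\Lambda_i)=X_{a_i}+(t(h),g_i(h))
\qquad(0\leq h<2R_i^2).
\end{equation}

\emph{Repetitivity.} The pair $(t(h),g_i(h))$ takes all four values, at
$h=0$, $1$, $e_1R_i+1$ and $e_3R_i+3$. So each of the words
$X_{a_i+2i+1}+z$ contains $X_{a_i}$. Hence every prefix of $x$ occurs in $x$
with bounded gaps.

\emph{Complexity.} Given $n\geq1$, let $a$ be the least cut with
$2^a\geq n$. A word of length $n$ lies in two consecutive words $X_a+z$, so
$P(n)\leq16\cdot2^a$. If $a=0$ or $a-1$ is a cut, then
$2^a<2n\leq2f(n)$. Otherwise $a=a_i+2i+1$ for some $i$ with $2^{a_i}<n$, and
\eqref{eq-room} gives $2^a\leq f(n)$.

\emph{Branching.} Let $1\leq j<R_i$. For $0\leq h<j$, the pair $(t,g_i)$ has
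the value $(t(h),0)$ both at $h$ and at $e_jR_i+h$. Its values at $j$ and at
$e_jR_i+j$ are $(t(j),0)$ and $(t(j),1)$. By \eqref{eq-blocks}, the word
$x[0,j\Lambda_i)$ also occurs at position $e_jR_i\Lambda_i$, and the two
occurrences are followed by different letters. So $x$ branches at all
positive multiples of $\Lambda_i$ below $R_i\Lambda_i$.

Under (W2), some plateau has at least $cR_i\Lambda_i$ elements in
$[0,R_i\Lambda_i)$, with $c>0$ independent of $i$. It contains at least
$cR_i-2$ of these levels. So $N(I_k)$ is unbounded. \qed

\medskip
Since $P(2^a)\leq16\cdot2^a$ at every cut, the example also shows that
$\liminf P(n)/n<\infty$ cannot replace linear complexity in
Proposition~\ref{prop-W1}. We can now assemble the main theorem.

\begin{thm}\label{thm-main}
Let $(\delta_n)_n$ be a weight and $f$ a non decreasing function with
$f(n)\geq n$. The following are equivalent:
\begin{enumerate}
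\item For every repetitive aperiodic one-sided subshift with $P(n)=O(f(n))$,
the metrics $\ds$ and $d$ are Lipschitz equivalent if and only if the
subshift is repulsive.
\item $f(n)=O(n)$, and the weight satisfies {\rm(W1)} and {\rm(W2)}.
\end{enumerate}
\end{thm}
\pf Statement (2) implies (1) by Theorem~\ref{thm-Ca} and
Propositions~\ref{prop-W1} and~\ref{prop-W2}. Assume (1). It applies to all
Sturmian subshifts, some of which are repulsive. So
Proposition~\ref{prop-necessary} gives first (W1) and then (W2).
Proposition~\ref{prop-example} now shows that $f(n)/n$ is bounded. \qed

\medskip
With Corollary~\ref{cor-doubling} we obtain the following. For two-sided
subshifts, Bellissard and Julien \cite{BJ12} proved the corresponding
equivalence in the Sturmian case, and the doubling property in the linearly
repetitive case.

\begin{cor}
Let $\delta_n=1/(n+1)$. A repetitive aperiodic one-sided subshift of linear
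complexity is doubling if and only if it is repulsive.
\end{cor}

\subsection{H\"older regularity}
For $0<\gamma\leq1$ we put
\[
\Psi(\gamma)=\sup_{\xi\in\Xi}\ \limsup_{\eta\to\xi}
\frac{\ds(\xi,\eta)}{d(\xi,\eta)^\gamma},\qquad
\kappa(\gamma)=\limsup_{n\to\infty}\frac{n\,\delta_n^{1-\gamma}}{\per(n)} .
\]
The first quantity is the measure of sequential H\"older regularity
introduced in \cite{GKMSS}.

\begin{thm}\label{thm-holder}
Consider a repetitive aperiodic one-sided subshift of linear complexity, and
a weight satisfying {\rm(W1)} and $\delta_{2n}\geq\underline c\,\delta_n$.
For $0<\gamma\leq1$ there is $C>0$, depending only on $\gamma$, $\lambda$,
$\underline c$ and the bound $K$ on the number of right special words per
length, such that
\[
C^{-1}\kappa(\gamma)\leq\Psi(\gamma)\leq C\kappa(\gamma)
\quad\text{in }[0,\infty].
\]
Moreover, $\ds=O(d^\gamma)$ if and only if $\kappa(\gamma)<\infty$.
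\end{thm}
\pf Let $\kappa(\gamma)<\kappa<\infty$. For large $k$ and $n\in I_k$ we have
\[
1\leq\frac n{\per(n)}\leq\kappa\,\delta_n^{\gamma-1}
\leq2\kappa\,2^{k(1-\gamma)} .
\]
Since $\sum_{n\in I_k}1/n\leq\lambda$, Lemma~\ref{lem-upper} gives
$N(I_k)\leq2K(\lambda+1)\kappa\,2^{k(1-\gamma)}$ for large $k$. By
\eqref{eq-upper}, $\ds\leq C\kappa\,d^\gamma$ when $d$ is small, and $\ds$ is
bounded. Thus $\Psi(\gamma)\leq C\kappa(\gamma)$, and $\ds=O(d^\gamma)$
whenever $\kappa(\gamma)<\infty$.

It remains to bound $\Psi(\gamma)$ from below, which also gives the converse
of the last assertion. Let $0<\kappa<\kappa(\gamma)$. The subshift has no
isolated points, so $\Psi(1)\geq1$. We may therefore assume $\kappa>16$ if
$\gamma=1$. In all cases there is then an infinite set $\mathcal L$ of
integers $L$ with
\[
\frac{L\,\delta_L^{1-\gamma}}{\per(L)}>\kappa\qquad\text{and}\qquad
\frac L{\per(L)}\geq16 .
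\]
For $a\in\N$, let $U_a$ be the set of $\xi$ which, for some $L\in\mathcal L$
with $L\geq a$, branch at $L/(8\per(L))$ or more levels of $[L/2,L]$. This
set is open.

We claim that $U_a$ is dense. Let $w$ be a word. Take a large
$L\in\mathcal L$, and take $q$ and $\zeta$ from Lemma~\ref{lem-periodic}. By
repetitivity, $w$ occurs in $\zeta$ at a position $i\leq L/4$. Suffixes of
right special words are right special, so $\sigma^i\zeta$ branches at all
levels $n\leq3L/4-q$ in one residue class modulo $q$. At least
$L/(4q)-2\geq L/(8q)$ of these lie in $[L/2,L]$. This proves the claim.

By Baire's theorem some $\xi$ lies in every $U_a$. For each of the infinitely
many corresponding $L$, let $\eta$ leave $\xi$ at its first branching level
in $[L/2,L]$. Then $d(\xi,\eta)\leq\delta_L/\underline c$, and
Lemma~\ref{lem-formula} gives $\ds(\xi,\eta)\geq L\delta_L/(8\per(L))$. Hence
$\Psi(\gamma)\geq\underline c^{\,\gamma}\kappa/8$. \qed

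\medskip
For $\alpha>1$, the \emph{$\alpha$-repulsive} subshifts of \cite{GKMSS} are
those with $0<\liminf\per(n)/n^{1/\alpha}<\infty$. If $\delta_n=(n+1)^{-t}$
and $t(1-\gamma)=1-1/\alpha$, then
$\kappa(\gamma)=\limsup n^{1/\alpha}/\per(n)$. So we get:

\begin{cor}\label{cor-holder}
Let $\alpha>1$, $t>1-1/\alpha$, $\delta_n=(n+1)^{-t}$ and
$\gamma=1-\frac{\alpha-1}{\alpha t}$. A repetitive aperiodic one-sided
subshift of linear complexity satisfies $0<\Psi(\gamma)<\infty$ if and only
if it is $\alpha$-repulsive.
\end{cor}

For Sturmian subshifts and $t<1$ this is a result of \cite{GKMSS}. The
corollary covers the Arnoux--Rauzy subshifts, one of the classes for which an
extension is proposed there. For $t>1$ the arXiv version of \cite{GKMSS}
states the smaller critical exponent $1/\alpha$. That value cannot be right
for large $t$, since the bound $b_n\leq1$ in Lemma~\ref{lem-formula} already
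gives $\ds=O(d^{1-1/t})$.

It is conjectured in \cite{GKMSS} that the H\"older results carry over to
weights $\delta_n=n^{-t}\ell(n)$ with $\ell$ slowly varying.
Theorem~\ref{thm-holder} settles this case. At the exponent of
Corollary~\ref{cor-holder} it gives
$\kappa(\gamma)=\limsup n^{1/\alpha}\ell(n)^{1-\gamma}/\per(n)$. So the
critical exponent is unchanged, but the statement at that exponent needs the
factor $\ell(n)^{1-\gamma}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tilings of low complexity}

Let $T$ be a tiling of $\R^\nu$ of finite local complexity whose tiles carry
punctures, as in \cite{KS12}. The punctures form a Delone set. The
\emph{$r$-patch} at a puncture $y$ consists of the tiles of $T-y$ whose
punctures lie in the closed $r$-ball about $0$, and $P(r)$ is the number of
$r$-patches. We allow any norm. The Euclidean norm gives the usual patches.
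The maximum norm gives the cubes used for $\Z^\nu$-subshifts, whose elements
we view as tilings by coloured cubes. The tiling is \emph{repulsive} if there
is $\ell>0$ such that distinct punctures with the same $r$-patch are always
at distance at least $\ell r$.

The patches change only at a sequence of sizes $r_0<r_1<\cdots$ tending to
infinity. The tree of patches has the $r_n$-patches at level $n$. We apply
Section~\ref{sec-trees} to it with $\delta_n=\delta(r_n)$. Here $\delta$ is a
strictly decreasing positive function which satisfies
\begin{equation}\label{eq-deltafn}
\delta(\lambda r)\leq\delta(r)/2
\qquad\text{for some $\lambda>1$ and all large $r$.}
\end{equation}

\subsection{Repulsive tilings}
We say that $T$ has \emph{bounded extensions} if, for every $\mu>1$, the
number of $\mu r$-patches extending an $r$-patch is bounded independently of
the patch and of $r\geq1$. By iteration it suffices to check one value of
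$\mu$. The property does not depend on the norm.

\begin{lemma}\label{lem-ext}
If $T$ has bounded extensions, then $\ds$ is Lipschitz equivalent to $d$.
\end{lemma}
\pf Let $k$ be large and $r=r_{m_k}$. By \eqref{eq-deltafn},
$r_n<\lambda r$ for all $n\in I_k$. Suppose that a path branches at $t$
levels of $I_k$. Its $r$-patch then has at least $t$ descendants at the last
level of $I_k$, and so at least $t$ extensions to a $\lambda r$-patch. Hence
$N(I_k)$ is bounded. \qed

\begin{prop}\label{prop-count}
If $T$ is repulsive, there is $C>0$ such that, for $R\geq r\geq1$, every
$r$-patch has at most $CP(2R)/r^\nu$ extensions to an $R$-patch. In
particular, a repulsive tiling with $P(r)=O(r^\nu)$ has bounded extensions.
\end{prop}
\pf Let the $r$-patch $p$ have $F$ extensions. For each extension $p'$ choose
a puncture $x_{p'}$ where it occurs. There are at least $cFR^\nu$ pairs
$(p',y)$ in which $y$ is a puncture with $\|y-x_{p'}\|\leq R$. Here $c>0$
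depends only on $T$.

To such a pair we associate the $2R$-patch $Q$ at $y$ and the vector
$z=x_{p'}-y$. This map is injective, because $p'$ is the $R$-patch of $Q$ at
$z$, and $y=x_{p'}-z$. For fixed $Q$, the possible vectors $z$ are
occurrences of $p$ in $Q$ lying in the $R$-ball. They are $\ell r$-separated,
so there are at most $C'(R/r)^\nu$ of them. Thus
$cFR^\nu\leq C'P(2R)(R/r)^\nu$. \qed

\subsection{A tiling which is not repulsive}
We construct a Toeplitz array with wide horizontal strips of short period.
The period grows gradually as one leaves such a strip, and this keeps the
number of extensions bounded.

Let $v$ be the $3$-adic valuation. For $e\in\N\cup\{\infty\}$ and $i\geq1$
put $\phi_e(i)=\min(v(i),e)\bmod2$. For finite $e$, this sequence has period
$3^e$.

\begin{lemma}\label{lem-recog}
A word of length $3^{k+1}$ which occurs in $\phi_e$ at position $i$
determines $E=\min(e,k)$ and $i\bmod3^E$.
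\end{lemma}
\pf Let $h<k$, and suppose that we know $e\geq h$ and $i\bmod3^h$. The word
covers a position of valuation $h+1$. So $e>h$ holds if and only if some
position divisible by $3^h$ carries a letter different from $h\bmod2$. Any
such position is divisible by $3^{h+1}$, and so reveals $i\bmod3^{h+1}$.
Induct on $h$. \qed

\medskip
Put $c_g=g(g+1)$, so that $c_g-2g=c_{g-1}$. For $g,j\geq1$, let $s_g(j)$ be
the largest $s\in\{0,\dots,g\}$ such that the ternary digits of $j$ in places
$c_g-1,\dots,c_g-s$ all equal $1$. The units are in place $0$. Define
\[
e(j)=c_g-2s_g(j)\quad\text{for the least $g$ with }s_g(j)>0,
\]
and $e(j)=\infty$ if there is no such $g$. In the first case
$c_{g-1}\leq e(j)<c_g$. Our array is
\[
x(i,j)=\big(\phi_{e(j)}(i),\ \phi_\infty(j)\big),\qquad i,j\geq1 .
\]

Fix $k$, and let $g$ satisfy $c_{g-1}\leq k<c_g$. A \emph{band} is a set of
rows $B=[j_B,j_B+3^k)$, where $j_B$ is a positive multiple of $3^k$. We put
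$s(B)=s_g(j_B)$ and $E(B)=\min(k,c_g-2s(B))$.

\begin{lemma}\label{lem-bands}
\begin{enumerate}[\rm(i)]
\item The maximum of $\min(e,k)$ on $B$ is $E(B)$, and it is attained at
$j_B$.
\item The function $u\mapsto\min(e(j_B+u),k)$ on $[0,3^k)$ depends only on
$E(B)$. Moreover, $e$ takes at most one value $\geq k$ on $B$.
\item Adjacent bands satisfy $|E(B)-E(B')|\leq2$.
\end{enumerate}
\end{lemma}
\pf For $h<g$, the number $s_h(j_B+u)$ depends only on $u$ and vanishes at
$u=0$. For $h>g$ it is independent of $u$. The digits of $j_B$ below place
$k$ vanish, so $s(B)\leq c_g-k$. If this inequality is strict, then
$s_g=s(B)$ on $B$. If it is an equality, then $E(B)=2k-c_g<k$, and
$s_g(j_B+u)$ depends only on $u$ and is at least $s(B)$. These remarks give
(i).

If $E(B)<k$, then $s(B)$ is positive and determined by $E(B)$. So $e$ is
determined on $B$, and is smaller than $k$ there. If $E(B)=k$, then $s_g$ is
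constant on $B$. A row with $s_h>0$ for some $h<g$ has a value $e<k$ which
depends only on $u$, and all other rows share the value $e(j_B)\geq k$. This
proves (ii).

If $s(B)\geq1$, the digit of $j_B$ in place $c_g-s(B)\geq k$ is $1$. Adding
or subtracting $3^k$ therefore leaves all higher digits unchanged. So
$s(B')\geq s(B)-1$, and (iii) follows by symmetry. \qed

\begin{prop}\label{prop-2d}
For every $\nu\geq2$ there is a repetitive $\Z^\nu$-subshift, none of whose
elements has a non-zero period, which has $P(r)=O(r^\nu)$ and bounded
extensions, and which is not repulsive.
\end{prop}
\pf Let $\nu=2$, and consider the configurations all of whose finite patterns
occur in $x$.

\emph{Repetitivity.} The function $\min(e,c_g)$ has period $3^{c_g}$. So if
$v(i),v(j)<c_g$, the letter $x(i,j)$ is repeated on
$(i,j)+3^{c_g}\N^2$. Every pattern of $x$ thus occurs in all sufficiently
large square patterns of $x$. Hence the subshift is non-empty and repetitive,
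and its patterns are exactly those of $x$. We may always use occurrences far
from the axes.

\emph{Aperiodicity.} Let $(a,b)$ be a period of a configuration. Applying
Lemma~\ref{lem-recog} to the second coordinate gives $3^k\mid b$ for all $k$,
so $b=0$. Among any $3^{c_g}$ consecutive rows of $x$, one has index
divisible by $3^{c_g}$ and hence $e\geq c_g$. Lemma~\ref{lem-recog} gives
$3^{c_g}\mid a$ for all $g$, so $a=0$.

\emph{Non repulsiveness.} There are $3^{c_g-g}$ consecutive rows with
$s_g=g$. On them $e\leq c_g-2g$. So a square pattern of side $3^{c_g-g}$
recurs at horizontal distance $3^{c_g-2g}$. The ratio $3^{-g}$ tends to $0$.

\emph{Counting.} Let $3^{k+1}\leq n<3^{k+2}$. Consider an occurrence in $x$
of a square pattern $Q$ of side $n$, with lower left corner $(i,j)$, and the
concentric pattern $Q'$ of side $3n$. Let $B$ be the lowest band all of whose
rows meet $Q$, and put $E=E(B)$. We call
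\[
\big(j\bmod3^k,\ E,\ i\bmod3^E\big)
\]
the \emph{data} of the occurrence. The pattern $Q$ determines the data.
Indeed, Lemma~\ref{lem-recog} applied to the second coordinate gives
$j\bmod3^k$, and so locates $B$. Applied to the row $j_B$, together with
Lemma~\ref{lem-bands}(i), it gives the other two entries.

Conversely, the data leave a bounded number of possibilities for $Q'$. This
pattern meets at most $28$ bands $B'$. By Lemma~\ref{lem-bands}(iii), all
$E(B')$ are within $54$ of $E$. So there are boundedly many possibilities for
these numbers and for $i\bmod3^{E'}$, where $E'=\max E(B')$. Fix them. By
Lemma~\ref{lem-bands}(ii) we now know $\min(e,k)$ on every row of $Q'$.

If $E'<k$, all these rows have $e\leq E'$, and the first coordinate of $Q'$
is determined. If $E'=k$, it is determined except where a column divisible by
$3^k$ meets a row with $e\geq k$. There are at most $28$ such columns, and in
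each of them the missing letter is constant on each band, by
Lemma~\ref{lem-bands}(ii). The second coordinate is constant along rows, and
it is determined except on the at most $28$ rows divisible by $3^k$.

It follows that $Q$ has a bounded number of extensions $Q'$. It also follows
that the number of patterns of side $n$ is at most a constant times
$\sum_{E\leq k}3^k3^E=O(n^2)$.

For $\nu>2$, use the array
$(x(i,j),\phi_\infty(j_3),\dots,\phi_\infty(j_\nu))$. Its letters again
repeat along lattices. The above treatment of the second coordinate shows
that each new coordinate excludes periods in its direction, multiplies the
complexity by $O(n)$, and multiplies the number of extensions by $O(1)$.
\qed

\medskip
Lemma~\ref{lem-ext} and Propositions~\ref{prop-count} and~\ref{prop-2d} give
the result for tilings.

\begin{thm}\label{thm-tilings}
Consider repetitive aperiodic tilings of $\R^\nu$ with finite local
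complexity and $P(r)=O(r^\nu)$, and a function $\delta$ satisfying
\eqref{eq-deltafn}. If such a tiling is repulsive, then $\ds$ is Lipschitz
equivalent to $d$. For every $\nu\geq2$ there is such a tiling which is not
repulsive although $\ds$ is Lipschitz equivalent to $d$, for every norm and
every such $\delta$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with the construction of Kellendonk--Lenz--Savinien}

Let $\Xi$ be a repetitive aperiodic subshift. A \emph{complete first return}
to a word $u$ is a word which begins and ends with $u$ and contains it
exactly twice. The complete first returns to the empty word are the letters.
The \emph{privileged words} are obtained from the empty word by taking
complete first returns repeatedly. They form a tree, in which every vertex
branches by aperiodicity. The metrics $\tilde d_{\inf}$ and $\tilde d_{\sup}$
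of \cite{KLS13} are the metrics $d$ and $\ds$ of this tree, once its edges
are subdivided so that each privileged word $u$ sits at level $|u|$. The main
theorem of \cite{KLS13} says that, under \eqref{KS}, they are Lipschitz
equivalent if and only if $\Xi$ is repulsive.

\begin{prop}\label{prop-KLS}
This equivalence holds for all repetitive aperiodic subshifts if and only if
the weight satisfies {\rm(W1)} and {\rm(W2)}.
\end{prop}
\pf Let $\tilde N(I)$ be the largest number of privileged prefixes of one
sequence with lengths in $I$. By Corollary~\ref{cor-N}, Lipschitz equivalence
means that $\tilde N(I_k)$ is bounded.

If $n<n'$ are the lengths of consecutive privileged prefixes of $\xi$, then
$\xi[0,n')$ has period $n'-n$. So $S((n,n'])\geq1$, and
$\tilde N(I)\leq S(I)+1$. On the other hand, suppose that $\zeta[0,L)$ has
period $q$. A prefix of length $n\leq L-q$ recurs at position $q$. If it is
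privileged, the next privileged prefix therefore has length at most $n+q$.
Hence \eqref{eq-lower} holds for $\tilde N$.

The proofs of Propositions~\ref{prop-W1} and~\ref{prop-W2}, and of the second
part of Proposition~\ref{prop-necessary}, use only these two estimates. So
(W1) and (W2) are sufficient, and (W2) is necessary once (W1) holds. Finally,
consider the Sturmian subshift with all $a_k=1$. It is repulsive, and its
words of length $n$ recur with gaps $O(n)$. So consecutive non-empty
privileged prefixes have bounded length ratio. If $\tilde N(I_k)$ is bounded,
then so is $m_{k+1}/m_k$, which is (W1). \qed

\medskip
For repetitive aperiodic subshifts of linear complexity and weights
satisfying (W1) and (W2), the two constructions thus single out the same
subshifts. In general the privileged words detect repulsiveness, while the
tree of words detects the doubling property. By
Propositions~\ref{prop-W2} and~\ref{prop-example}, the doubling property is
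strictly stronger.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
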